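# Profinite groups with almost abelian or soluble centralizers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, subgroups are closed, and a *centralizer* means the centralizer of a nontrivial element. "Virtually pro-$p$" means virtually pro-$p$ for some prime $p$, unless $p$ has been fixed. A $\mathrm{CA}_d$-group is a group whose centralizers are soluble of derived length at most $d$.

### Previous results

Shumyatsky, Zalesskii and Zapata [SZZ] proved that a profinite group with abelian centralizers is virtually abelian or virtually pro-$p$. The strongest extensions known to me are the following.

* Shumyatsky [S1]: if the centralizers are pronilpotent, the group is virtually pronilpotent.
* Shumyatsky and Zalesskii [SZ]: if the centralizers are virtually procyclic, the group is virtually procyclic or virtually pro-$p$. They conjectured [SZ, Conjecture 1.4] that a profinite group whose centralizers have finite rank is pro-$p$ or has finite rank. Shumyatsky [S2] proved this when the ranks are bounded.
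* Shumyatsky and Thillaisundaram [ST]: a profinite $\mathrm{CA}_2$-group is virtually pro-$p$ or virtually of derived length at most $4$, and a *prosoluble* $\mathrm{CA}_d$-group is virtually pro-$p$ or soluble. They asked whether the bound $4$ is sharp, and whether every profinite $\mathrm{CA}_d$-group is virtually pro-$p$ or virtually soluble.

### New results

**Theorem A.** *Let $c,n\ge1$, and let $G$ be a profinite group in which every centralizer has a nilpotent subgroup of class at most $c$ and index at most $n$. Then $G$ is virtually pro-$p$ or virtually nilpotent of class at most $c$.*

The theorem of [SZZ] is the case $c=n=1$. For $c=1$ we get the same conclusion under a much weaker hypothesis, and it becomes a characterization: a profinite group that is not virtually pro-$p$ is virtually abelian if and only if its centralizers have abelian subgroups of bounded index.

**Theorem B.** *Let $d,n\ge1$, and let $G$ be a profinite group in which every centralizer has a soluble subgroup of derived length at most $d$ and index at most $n$. Suppose that $G$ is not virtually pro-$p$.*

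1. *$G$ has a finite normal series in which each factor is abelian or a Cartesian power of a finite simple group. In particular, $G$ satisfies a nontrivial law.*
2. *If $d\le3$, then $G$ is virtually soluble. The same holds for any $d$ if every centralizer is virtually nilpotent-by-metabelian.*
3. *If $G$ is a $\mathrm{CA}_2$-group, then $G$ is virtually of derived length at most $3$.*

These results are sharp in three respects.

**Theorem C.**

1. *For any distinct primes $p,q$ there is a torsion-free pro-$\{p,q\}$ group in which every centralizer is virtually abelian of finite rank, but which has infinite rank and is neither virtually soluble nor virtually pronilpotent.*
2. *There is a torsion-free profinite $\mathrm{CA}_4$-group that maps onto $A_5^{\mathbb N}$. It is neither virtually soluble nor virtually pro-$p$.*
3. *There is a profinite $\mathrm{CA}_2$-group that is neither virtually metabelian nor virtually pro-$p$.*

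Part 1 shows that the uniform bound $n$ cannot be dropped, and it disproves the Shumyatsky–Zalesskii conjecture. Theorems B and C answer both questions of [ST]. The dichotomy "virtually pro-$p$ or virtually soluble" holds for all profinite $\mathrm{CA}_d$-groups **if and only if $d\le3$**, and the best bound for $\mathrm{CA}_2$-groups is $3$.

Theorems A and B use the classification of finite simple groups. Theorem C does not.

## 2. Preliminaries

We use profinite Sylow and Hall theory, the Schur–Zassenhaus theorem and the Frattini argument as in [RZ]. Commutator subgroups are closed unless called abstract. We write $\pi(X)$ for the set of primes dividing $|X|$. The following facts are standard.

**(F1)** If $H_0$ is open in a subgroup $H$ of $G$, then $U\cap H\le H_0$ for some open normal subgroup $U$ of $G$. Consequently, if all factors of a finite normal series of $G$ are virtually soluble, or all are virtually pro-$p$ for one $p$, then so is $G$.

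**(F2)** [RZ, Lemma 2.8.15] For an epimorphism $\varphi:X\to Y$ there is $H\le X$ with $\varphi(H)=Y$ and $H\cap\ker\varphi\le\Phi(H)$. Then $H\cap\ker\varphi$ is pronilpotent and $\pi(H)=\pi(Y)$.

**(F3)** [ST, Lemmas 2.1, 2.3] If $A$ acts coprimely on $K$, then $K=[K,A]C_K(A)$ and $[K,A,A]=[K,A]$. Moreover $C_K(A)$ maps onto $C_{K/U}(A)$ for every $A$-invariant $U\trianglelefteq K$. If $N\trianglelefteq G$ and $x\in G$ have coprime orders, then $C_G(x)$ maps onto $C_{G/N}(x)$.

The next lemma is essentially [ST, Lemma 2.4].

**Lemma 2.1.** *Let $A,K\le G$ have coprime orders, with $A$ normalizing $K$.*

(a) *If $K\ne1$, an open subgroup of $A$ centralizes a nontrivial element of $K$.*

(b) *If $A$ is infinite, every finite quotient of $K$ is a section of a centralizer.*

(c) *The directed union of the $C_K(A_0)$, over the open subgroups $A_0$ of $A$, is dense in $K$.*

*Proof.* The $A$-invariant open normal subgroups $U$ of $K$ form a base at $1$. For each of them, $A_0=C_A(K/U)$ is open in $A$, and $K=UC_K(A_0)$ by (F3). All three statements follow. ∎

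**Lemma 2.2.** *If $K$ is a finite $p'$-group and $K\times C_p$ is a section of $G$, then $K$ is a section of a centralizer.*

*Proof.* Write $X/Y=K\times C_p$ and $M/Y=C_p$. Let $P$ be a Sylow $p$-subgroup of $M$. Then $X=MN_X(P)$, so by (F2) some pro-$p'$ subgroup $H\le N_X(P)$ maps onto $X/M\cong K$. It centralizes $P/(P\cap Y)\cong C_p$. Hence $C_P(H)\neq1$ by (F3). ∎

## 3. Proof of Theorem B(1)

In this section and the next, every centralizer in $G$ has a soluble subgroup of derived length at most $d$ and index at most $n$. Replacing $n$ by $n!$, we may take this subgroup to be normal. The hypothesis passes to subgroups of $G$.

Put $d_1=d+n$ and fix $k$ with $60^k>n$. Every prosoluble section of a centralizer has derived length at most $d_1$. Also:

$$\text{no direct product of $k$ nonabelian finite simple groups is a section of a centralizer.}\tag{$*$}$$

Call a Cartesian product of nonabelian finite simple groups *semisimple*. The first reduction follows [SZZ] and [ST].

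**Lemma 3.1.** *$G$ has a finite normal series whose factors are pronilpotent or semisimple.*

*Proof.* By [ST, Lemma 3.2], a prosoluble $\mathrm{CA}_e$-group with $e\ge2$ has Fitting height at most $8e+2$. So every prosoluble subgroup of $G$ has Fitting height at most $h=8d_1+2$. By (F2), so does every finite soluble section of $G$.

By [KS, Corollary 1.2], the nonsoluble length of a finite group is at most the largest Fitting height of its soluble subgroups. Thus the finite quotients of $G$ have normal series of $h$-bounded length with nilpotent or semisimple factors. By [W, Lemmas 2 and 3], such series pass to the inverse limit. ∎

**Lemma 3.2.** *In a semisimple section $\prod_{i\in I}S_i$ of $G$, the $S_i$ fall into finitely many isomorphism classes.*

*Proof.* Assume that $I$ is infinite, and let $K$ be the product of $k$ of the factors. By Lemma 2.2 and $(*)$, every prime dividing some $|S_i|$ divides $|K|$. Only finitely many finite simple groups have all their prime divisors in a given finite set. This is a standard consequence of the classification and Zsigmondy's theorem. ∎

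Now suppose that $G$ is not virtually pro-$p$ for any $p$. By Lemma 3.2, each semisimple factor in Lemma 3.1 splits into finitely many characteristic Cartesian powers of simple groups. It remains to show that each pronilpotent factor $M/L$ is soluble. There are three cases.

*Case 1: at least two primes divide $|M/L|$.* Let $K$ be a finite quotient of a Sylow $q$-subgroup of $M/L$. Then $K\times C_p$ is a section of $G$ for some $p\ne q$. By Lemma 2.2, $K$ has derived length at most $d_1$. Hence so does $M/L$.

*Case 2: $M/L$ is pro-$p$ but $L$ is not.* Take a Sylow $q$-subgroup $Q\neq1$ of $L$ with $q\ne p$. By the Frattini argument, a Sylow $p$-subgroup $P$ of $N_M(Q)$ maps onto $M/L$. By Lemma 2.1(a), $P$ is virtually soluble. Being pro-$p$, it is soluble.

*Case 3: $M$ is pro-$p$.* By (F1), some factor of the series is not virtually pro-$p$. Being pronilpotent or semisimple, that factor has an infinite pro-$p'$ subgroup. By (F2), so does $G$. Lemma 2.1(b) now shows that $M$ has derived length at most $d_1$.

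This gives the required series. Its factors are abelian or of finite exponent, and a product of proper varieties of groups is proper. So $G$ satisfies a nontrivial law. ∎

## 4. Proof of Theorem B(2)

We must exclude sections $S^{\mathbb N}$ with $S$ nonabelian simple. The idea is to find an element centralized by many diagonal copies of $S$.

For a nonempty $I\subseteq\{1,\dots,m\}$, let $\Delta_I\le X^m$ be the group of tuples that are constant on $I$ and trivial outside $I$.

**Lemma 4.1.** *Let $X$ be a finite perfect group, let $m=k|X|^2$, and let $Z$ be any nonzero $\mathbb Z[X^m]$-module. There are disjoint nonempty sets $I_1,\dots,I_k$ such that $\Delta_{I_1}\times\dots\times\Delta_{I_k}$ fixes a nonzero element of $Z$.*

*Proof.* First let $k=1$. If $Z$ has torsion, it contains a nonzero finite-dimensional module over some $\mathbb F_\ell$. Otherwise, tensor a nonzero cyclic submodule with $\mathbb Q$. The existence of a nonzero fixed vector is unaffected by clearing denominators or extending the field. So it suffices to treat a simple module over an algebraically closed field.

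Such a module is $V_1\otimes\dots\otimes V_m$, with each $V_i$ a simple $X$-module. There are at most $|X|$ simple $X$-modules, each of dimension at most $|X|$. Hence for some simple module $V$ there is a set $I$ of $t=\dim V$ indices with $V_i\cong V$ for all $i\in I$. Let $e_1,\dots,e_t$ be a basis of $V$. An element $g\in X$ multiplies the nonzero vector
$$\sum_{\sigma\in \mathrm{Sym}(t)}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(t)}$$
by $\det_V(g)$, which is $1$ because $X$ is perfect. Tensoring with nonzero vectors in the other positions gives a nonzero vector fixed by $\Delta_I$.

For general $k$, divide the coordinates into $k$ blocks of size $|X|^2$. Find $I_1$ in the first block. The fixed points of $\Delta_{I_1}$ form a nonzero module for the remaining blocks, and we repeat. ∎

**Proposition 4.2.** *Suppose, in addition, that every centralizer in $G$ is virtually nilpotent-by-metabelian. Then $G$ has no section $S^{\mathbb N}$ with $S$ a nonabelian finite simple group.*

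*Proof.* Suppose it has. By (F2), after passing to a subgroup we have $G/N=S^{\mathbb N}$ with $N$ pronilpotent. Write $N_\ell$ for the Sylow $\ell$-subgroup of $N$.

*Step 1: $N_\ell\ne1$ for every $\ell\in\pi(S)$.* Otherwise an element of order $\ell$ in the first factor $S$ lifts to an element $x$ of order $\ell$. By (F3), $C_G(x)$ covers all the other factors, contrary to $(*)$.

*Step 2: a nilpotent commutator subgroup.* Let $K$ be a minimal non-nilpotent subgroup of $S$. By Schmidt's theorem, $\pi(K)=\{p,q\}$ for distinct primes $p,q$, and $K'$ is a nontrivial $q$-group. By Burnside's theorem there is $r\in\pi(S)\setminus\{p,q\}$.

The preimage of $K^{\mathbb N}$ in $G$ is $N_r\rtimes H$, where $H$ is a pro-$r'$ group containing $N_p$. By Step 1 and Lemma 2.1(a), an open subgroup of $H$ lies in a centralizer. So $H$ has an open normal subgroup $H_0$ with $H_0''$ nilpotent.

The image of $H_0$ contains $K^J$ for a cofinite $J\subseteq\mathbb N$. By (F2), there is a pro-$q$ subgroup $L\le H_0'$ with image $(K')^J$. Since $N_p$ normalizes $H_0'$, we have $[N_p,L]\le H_0'$. Hence
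$$[N_p,L]=[N_p,L,L]\le H_0'' ,$$
and $[N_p,L]$ is nilpotent.

*Step 3: passing from $K'$ to $S$.* For $s\in S$, let $L_s$ be the conjugate of $L$ by a lift of $(s,s,\dots)$. Put
$$D=\langle L_s:s\in S\rangle,\qquad M=\prod_{s\in S}[N_p,L_s].$$
The conjugates of $K'$ generate $S$, so the image of $D$ is $S^J$. The group $M$ is a product of finitely many nilpotent normal subgroups of $N_p$, so it is nilpotent by Fitting's theorem. Each $L_s$ normalizes $M$ and centralizes $N_p/M$, and hence so does $D$.

If $M=1$, then $D$ centralizes $N_p\neq1$, contrary to $(*)$. So $Z=Z(M)$ is a nontrivial abelian group on which $D$ acts.

*Step 4: a fixed element.* The normal subgroup $W=(D\cap M)(D\cap O_{p'}(N))$ of $D$ acts trivially on $Z$. We have
$$D\cap N=(D\cap N_p)(D\cap O_{p'}(N)),\qquad [D\cap N_p,D]\le D\cap M.$$
Thus $D/W$ is a central extension of $S^J$.

Let $X$ be the universal central extension of $S$. It is a finite perfect group. Choose $m=k|X|^2$ coordinates in $J$. Since $X^m$ is the universal central extension of $S^m$, the map $X^m\to S^m\le S^J$ lifts to a homomorphism $X^m\to D/W$. This makes $Z$ an $X^m$-module.

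By Lemma 4.1 there is $1\ne z\in Z$ such that the image of $C_D(z)$ in $S^J$ contains a copy of $S^k$. This contradicts $(*)$. ∎

A group of derived length at most $3$ is abelian-by-metabelian. So Proposition 4.2 applies under either hypothesis of Theorem B(2), and the nonabelian factors in Theorem B(1) are finite. By (F1), $G$ is virtually soluble. ∎

## 5. Proof of Theorem A

By Theorem B(2) we may assume that $G$ is soluble. We use induction on the derived length. By induction $G'$ is virtually pronilpotent. Passing to an open subgroup by (F1), we may assume that $G'$ is pronilpotent. We may also assume that $G'\neq1$ and that $G$ is not virtually pro-$p$ for any $p$. It suffices to find a nontrivial element with open centralizer.

We use the following observation twice.

> If $1\ne R\trianglelefteq G$ is virtually nilpotent and $A\le G$ has order coprime to $|R|$, then some $1\neq z\in R$ has open centralizer in $RA$.

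This is clear if $R$ is finite. Otherwise (F1) gives a nontrivial nilpotent $R_0\trianglelefteq G$ that is open in $R$, and we apply Lemma 2.1(a) to the action of $A$ on $Z(R_0)$.

Let $P\neq1$ be a Sylow $p$-subgroup of $G'$, and let $H$ be a Hall $p'$-subgroup of $G$. Then $H$ is infinite. By Lemma 2.1(b), every finite quotient of $P$ has a subgroup of class at most $c$ and index at most $n$. The sets of such subgroups form an inverse system of nonempty finite sets, so $P$ has such a subgroup too.

By the observation, an open subgroup of $PH$ lies in a centralizer. So $PH$ is virtually nilpotent. Since $PH\ge G'$, it is normal in $G$. By (F1) it has an open nilpotent subgroup $F$ that is normal in $G$.

The Hall $p'$-subgroup $Q$ of $F$ is nilpotent, normal in $G$, and open in $H$. In particular $Q\ne1$. If $T$ is a Sylow $p$-subgroup of $G$, then $QT$ is open in $G$. The observation, with $R=Q$ and $A=T$, gives the required element. ∎

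## 6. Proof of Theorem B(3)

**Lemma 6.1.** *Let $P$ be a metabelian profinite group. If $K\trianglelefteq P$ contains every infinite abelian subgroup of $P$, then $K$ is open.*

*Proof.* If $P'$ is finite, then $P$ is virtually abelian and the claim is clear. So let $V=P'$ be infinite, whence $V\le K$. Suppose that $P/K$ is infinite.

For $x\notin K$, the abelian group $\langle x\rangle C_V(x)$ is finite. The elements outside $K$ generate $P$ abstractly, so the abelian profinite group $P/V$ is torsion, and hence has finite exponent. Therefore $P/K$ contains $C_\ell\times C_\ell$ for some prime $\ell$. Choose a finite $\ell$-subgroup $X\le P/V$ mapping onto this subgroup.

Write $V$ additively. Let $e$ be a primitive idempotent of $\mathbb QX$. Then $|X|e\in\mathbb ZX$, and $e$ is fixed under multiplication by a subgroup $Y$ with $X/Y$ cyclic. Such a $Y$ is not contained in $K/V$, so $(|X|e)V\le C_V(Y)$ is finite. Summing over $e$ shows that $|X|V$ is finite.

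It follows that $V_0=\{v\in V:\ell v=0\}$ is infinite. Every $x\in X$ acts unipotently on $V_0$, so $C_{V_0}(x)$ is infinite. Taking $x\notin K/V$ gives a contradiction. ∎

The next lemma strengthens [ST, Lemma 3.3].

**Lemma 6.2.** *Let $Q\rtimes P$ be a profinite $\mathrm{CA}_2$-group, where $Q\neq1$, $P$ is infinite, and $|Q|,|P|$ are coprime. Then $P$ has an open subgroup $P_0$ such that $QP_0$ is metabelian and $[Q,P_0']=1$.*

*Proof.* By Lemma 2.1, $Q$ is metabelian, and we may assume that $P$ is metabelian. Put $R=C_Q(Q')$. This is a nontrivial characteristic subgroup of $Q$ of class at most $2$.

Let $A\le P$ be infinite abelian. For $A_0$ open in $A$, the group $C_Q(A_0)A$ centralizes $A_0$ and so is metabelian. By Lemma 2.1(c), $QA$ is metabelian. Hence $[Q,A]\le R$. Lemma 6.1 now shows that $K=C_P(Q/R)$ is open in $P$.

By Lemma 2.1(a), some open $P_0\le K$ centralizes a nontrivial element of $Z(R)$. Then $RP_0$ is metabelian. Both $P_0'$ and
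$$W=[Q,P_0]=[Q,P_0,P_0]\le[R,P_0]$$
lie in the abelian group $(RP_0)'$. Thus $[Q,P_0']=[Q,P_0',P_0']\le[W,P_0']=1$. Also $W\le R$ centralizes $Q'$. So the abelian groups $Q'$, $W$ and $P_0'$ commute pairwise, and they generate $(QP_0)'$. ∎

Now let $G$ be a $\mathrm{CA}_2$-group that is not virtually pro-$p$. By Theorem B(2) we may assume that $G$ is soluble. Choose $p$ with $O_p(G)\ne1$. If $O_p(G)$ is finite, then $G$ is virtually metabelian. So assume that it is infinite.

For both $\pi=\{p\}$ and $\pi=p'$, the Hall $\pi$-subgroups and Hall $\pi'$-subgroups of $G$ are infinite. Since $G$ embeds in $G/O_p(G)\times G/O_{p'}(G)$, it suffices to show, for both choices of $\pi$, that $\bar G=G/O_{\pi'}(G)$ is virtually of derived length at most $3$.

We use the standard fact that in a soluble profinite group with $O_{\pi'}=1$, the subgroup $O_\pi$ contains every element that centralizes it [ST, Lemma 2.5].

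Let $Q$ be a Hall $\pi$-subgroup of $O_{\pi',\pi}(G)$, so that $\bar Q=O_\pi(\bar G)\neq1$. By the Frattini argument, $N_G(Q)$ maps onto $\bar G$. Let $H$ be a Hall $\pi'$-subgroup of $N_G(Q)$.

Suppose first that $\bar H$ is finite. Then $O_{\pi'}(G)\ne1$, so a Hall $\pi$-subgroup of $G$ is virtually metabelian by Lemma 2.1(a). Its image is open in $\bar G$, and we are done.

Suppose now that $\bar H$ is infinite. Lemma 6.2 gives an open $H_0\le H$ with $QH_0$ metabelian and $[Q,H_0']=1$. Since $C_{\bar G}(\bar Q)\le\bar Q$, the group $\bar H_0$ is abelian. By (F1), applied modulo $\bar Q$, there is an open normal subgroup $\bar U\ge\bar Q$ of $\bar G$ with $A=\bar U\cap\bar H\le\bar H_0$. Then $A$ is an infinite abelian Hall $\pi'$-subgroup of $\bar U$.

As $O_\pi(\bar U/\bar Q)=1$, the standard fact shows that $A$ maps onto $O_{\pi'}(\bar U/\bar Q)$. Hence $\bar QA\trianglelefteq\bar U$, and $E=(\bar QA)'$ is an abelian normal subgroup of $\bar U$. The Frattini argument and (F3) give
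$$\bar U=\bar Q\,N_{\bar U}(A)=E\,N_{\bar U}(A).$$

The preimage of $N_{\bar U}(A)$ in $G$ has the form $B\rtimes T$, where the pro-$\pi'$ group $B$ is the preimage of $A$, and $T$ is pro-$\pi$. If $T$ is finite, then $N_{\bar U}(A)$ is virtually abelian. If $T$ is infinite, then $N_{\bar U}(A)$ is virtually metabelian by Lemma 6.2. In both cases $\bar U/E$ is virtually metabelian, as required. ∎

## 7. Proof of Theorem C

### 7.1. Virtually abelian centralizers

Let $A\cong\mathbb Z_q$, and let $A_m$ be its subgroup of index $q^m$. We construct groups
$$G_0=A,\qquad G_{m+1}=V_m\rtimes G_m ,$$
with the following properties:

* $V_m$ is a nonzero free $\mathbb Z_p$-module of finite rank, with a fixed ordered basis;
* $G_m$ acts on $V_m$ through a finite quotient;
* $A_m$ fixes no nonzero vector of $V_m$, while $A_{m+1}$ acts trivially.

Thus $G_m=P_m\rtimes A$, where $P_m=V_{m-1}\cdots V_0$ is pro-$p$, and $A_m$ is central in $G_m$. For a nonzero vector $t$ with coordinates in $\mathbb Z_p$, let $\nu(t)$ be the $p$-adic valuation of its *first nonzero coordinate*.

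**Construction of $V_m$.** Choose a power $e$ of $p$ such that $eV_i$ centralizes $V_j$ whenever $i<j<m$. Each $eV_i$ is normalized by $G_i$ and centralized by $V_i,\dots,V_{m-1}$. So
$$B=eV_0\times\dots\times eV_{m-1}$$
is an abelian normal subgroup of $G_m$, open in $P_m$. Choose $a$ such that $y^{p^a}\in B$ for all $y\in P_m$, and put $N=a+m$.

Concatenating the bases, regard $B$ as a subgroup of $V_0\oplus\dots\oplus V_{m-1}=\mathbb Z_p^r$. Define
$$\lambda(t_0,\dots,t_{r-1})=\sum_{i=0}^{r-1}t_ip^{Ni}\pmod{p^{Nr}}.$$
Then
$$t\ne0,\ \ \nu(t)<N\quad\Longrightarrow\quad\lambda(t)\neq0.\tag{7.1}$$
Indeed, if $t_i$ is the first nonzero coordinate, its term has valuation less than $N(i+1)\le Nr$, while all later terms have valuation at least $N(i+1)$.

Let $\zeta,\omega\in\overline{\mathbb Q}_p$ be roots of unity of orders $p^{Nr}$ and $q$, and put $\mathcal O=\mathbb Z_p[\zeta,\omega]$. Define a character $\chi:B\times A_m\to\mathcal O^\times$ by setting $\chi(b)=\zeta^{\lambda(b)}$ on $B$ and sending a generator of $A_m$ to $\omega$. Let $V_m$ be the $\mathcal O$-module induced from this character of the open normal subgroup $B\times A_m$ of $G_m$. For $m=0$ we have $B=1$ and $V_0=\mathbb Z_p[\omega]$.

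A generator of $A_m$ acts as the scalar $\omega$, so the three properties hold. Each $b\in B$ acts diagonally, with entries of the form $\chi(b^g)$, $g\in G_m$.

Let $G=\varprojlim G_m$, and write $x_m$ for the image of $x\in G$ in $G_m$.

**Claim.** *If $x\ne1$, then $C_{V_m}(x_m)=0$ for all sufficiently large $m$.*

Replacing $x$ by a nontrivial element of $\langle x\rangle$, we may assume that it is a $p$-element or a $q$-element. If it is a $q$-element, then $\langle x\rangle$ is conjugate to some $A_j$, and the claim holds for $m\ge j$.

Let $x$ be a $p$-element. Take the least $j$ with $x_{j+1}\neq1$. Then $v=x_{j+1}$ lies in $V_j$ and has only finitely many conjugates in $G_{j+1}$. Let $m>j$ exceed $\nu(w)$ for all these conjugates $w$, and use the notation from the construction of $V_m$.

Put $b=x_m^{p^a}\in B$. For $g\in G_m$, the image of $b^g$ in $G_{j+1}$ is $p^aw$ for a conjugate $w$ of $v$. So the components of $b^g$ in $V_0,\dots,V_{j-1}$ vanish, and its component in $V_j$ is $p^aw$. Hence $\nu(b^g)=a+\nu(w)<N$. By (7.1), $\chi(b^g)\ne1$ for all $g$. Thus $b$, and therefore $x_m$, fixes no nonzero vector of $V_m$. This proves the claim.

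**Centralizers.** Let $x\ne1$, and suppose the claim holds for all $m\ge m_0$. Let $K$ be the kernel of $G\to G_{m_0}$. If $1\ne y\in K\cap C_G(x)$, then the first nontrivial image $y_{m+1}$ is a nonzero vector of $V_m$ fixed by $x_m$, with $m\ge m_0$. This is impossible, so
$$K\cap C_G(x)=1.\tag{7.2}$$
Thus $C_G(x)$ embeds in $G_{m_0}$, which has an open subgroup of the form $\mathbb Z_p^r\times\mathbb Z_q$. So $C_G(x)$ is virtually abelian of finite rank.

**The remaining properties.** Each $G_m$ is torsion-free, so $G$ is torsion-free. The group $G_m$ contains $\mathbb Z_p^m$, so $G$ has infinite rank.

If $G$ were virtually pronilpotent, a nontrivial element of its abelian Sylow subgroup $A$ would have open centralizer, and $G$ would have finite rank.

If $G$ were virtually soluble, it would have an abelian normal subgroup $R\ne1$. Take $1\neq x\in R$, and $K$ as above. Then $[K,R]\le K\cap R=1$ by (7.2), so $K\le C_G(x)$. Since $K\ne1$, this contradicts (7.2). ∎

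### 7.2. A $\mathrm{CA}_4$-group mapping onto $A_5^{\mathbb N}$

We need pro-$p$ versions of classical facts about quotients $F/R'$ of free groups. Recall that subgroups of free pro-$p$ groups are free pro-$p$, and so have torsion-free abelianization.

**Lemma 7.1.** *Let $F$ be a free pro-$p$ group and $R\trianglelefteq F$.*

(a) *$F/R'$ is torsion-free.*

(b) *If $y\in F$ has infinite order modulo $R$, then $C_{R/R'}(y)=1$.*

(c) *If $x,y\in F$ commute modulo $F''$, then $\langle x,y\rangle F'/F'$ is procyclic.*

*Proof.* (a) Suppose $x^p\in R'$, and put $U=R\langle x\rangle$. Then $R'\le U'\le R$. As $U/U'$ is torsion-free, $x\in U'\le R$. As $R/R'$ is torsion-free, $x\in R'$.

(b) Put $U=R\langle y\rangle$, so that $U/R\cong\mathbb Z_p$. With coefficients in $\mathbb Q_p/\mathbb Z_p$, the Hochschild–Serre spectral sequence gives an exact sequence
$$\ker\big(H^2(U)\to H^2(R)\big)\to H^1(U/R,H^1(R))\to H^3(U/R).$$
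Both ends vanish, because $U$ and $U/R$ are free pro-$p$. The middle term is $H^1(R)/(y-1)H^1(R)$. So $y-1$ is surjective on the Pontryagin dual of $R/R'$, and hence injective on $R/R'$.

(c) Otherwise $\langle x,y\rangle F'/F'$ maps onto $C_p\times C_p$. This map extends to an open subgroup $U/F'$ of the abelian group $F/F'$. Let $E$ be a nonabelian group of order $p^3$. Since $U$ is free pro-$p$, the map $U\to C_p\times C_p=E/Z(E)$ lifts to $U\to E$. The lift sends $F'$ into $Z(E)$, so it kills $F''$. But the images of $x$ and $y$ do not commute, a contradiction. ∎

Let $\Gamma=A_5^{\mathbb N}$, a locally finite group of exponent $30$. Let $\tilde\Gamma\to\Gamma$ be its universal Frattini cover [FJ, Proposition 22.6.1]. The group $\tilde\Gamma$ is projective, so its Sylow subgroups are free pro-$p$. We have $\pi(\tilde\Gamma)=\{2,3,5\}$, and the kernel $\Phi=\Phi_2\times\Phi_3\times\Phi_5$ is pronilpotent. Put
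$$G=\tilde\Gamma/\Phi'',\qquad N=\Phi/\Phi'',\qquad N_p=\Phi_p/\Phi_p''.$$
A Sylow $p$-subgroup of $G$ has the form $F/\Phi_p''$, where $F$ is a Sylow $p$-subgroup of $\tilde\Gamma$. By Lemma 7.1(a), both $F/\Phi_p''$ and $F/\Phi_p'$ are torsion-free. In particular, $G$ is torsion-free.

Let $1\ne x\in G$. We show that $C=C_G(x)$ has derived length at most $4$. Replacing $x$ by a nontrivial element of $\langle x\rangle$ can only enlarge $C$, so we may assume that $x\in N_p$ for some $p\in\{2,3,5\}$.

We claim that $C$ does not project onto any of the factors $A_5$.

*Case 1: $x\in[N_p,N_p]$.* By Lemma 7.1(b) with $R=\Phi_p'$, every $p$-element of $C$ lies in $[N_p,N_p]$. So the image of $C$ in $\Gamma$ is pro-$p'$, and the claim holds.

*Case 2: $x\notin[N_p,N_p]$.* Let $\bar G=G/([N_p,N_p]O_{p'}(N))$. This group has no element of order $p$. It is an extension of the torsion-free abelian group $V=\Phi_p/\Phi_p'$ by $\Gamma$.

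Let $t\in\bar C\cap V$, where $\bar C$ is the image of $C$. Then $t$ is the image of an element of $C\cap N_p$. By Lemma 7.1(c), applied to $\Phi_p$, the group $\langle\bar x,t\rangle$ is procyclic. Since $\bar x\neq1$, some power $t^{p^j}$ lies in $\langle\bar x\rangle$ and so is central in $\bar C$. Roots in $V$ are unique, so $t$ is central in $\bar C$.

Thus $\bar C$ is a central extension of a locally finite group. By Schur's theorem its abstract derived subgroup is locally finite, so all elements of that subgroup have finite order prime to $p$. Since $A_5$ is perfect and has order divisible by $p$, the claim follows.

Every proper subgroup of $A_5$ is metabelian, so the image of $C$ in $\Gamma$ is metabelian. As $N$ is metabelian, $C$ has derived length at most $4$. Finally, $G$ maps onto $\Gamma$, so it is not even virtually prosoluble. ∎

### 7.3. A $\mathrm{CA}_2$-group that is not virtually metabelian

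Fix a prime $p$ and distinct primes $q_i\equiv1\pmod{p^i}$ for $i\ge1$. Let $T\cong\mathbb Z_p$, and let $T_i$ be its subgroup of index $p^i$. Let $T$ act on a group $Q_i$ of order $q_i$ with kernel $T_i$. Put $Q=\prod_iQ_i$ and $\Gamma=Q\rtimes T$.

Identify $Q_1\times\dots\times Q_i$ with the group generated by a primitive $(q_1\cdots q_i)$-th root of unity $\zeta_i$. Then $\Gamma$ acts on $\mathbb Z_p\otimes\mathbb Z[\zeta_i]$ through a finite quotient: $Q_j$ acts by multiplication for $j\le i$ and trivially for $j>i$, and $T$ acts by Galois automorphisms. Let $V_i$ be this module twisted by a character $\Gamma\to\mathbb Z_p^\times$ with kernel $Q$. Put
$$V=\prod_iV_i,\qquad G=V\rtimes\Gamma .$$

For every $i$, each element of $\Gamma\setminus Q$ has a power acting on $V_i$ as a scalar different from $1$. So such elements fix no nonzero vector of $V$. Now let $1\ne x\in G$.

* If $x\notin VQ$, then $C_G(x)\cap V=1$, so $C_G(x)$ embeds in the metabelian group $\Gamma$.
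* If $x\in V$, then $C_G(x)\le VQ$, which is metabelian.
* If $x\in VQ\setminus V$, then $\langle x\rangle$ contains a conjugate of some $Q_j$. We have
$$C_G(Q_j)=(V_1\times\dots\times V_{j-1})\rtimes(Q\rtimes T_j).$$
The derived subgroup of this group lies in the abelian group $\prod_{i<j}V_i\times\prod_{i>j}Q_i$.

So $G$ is a $\mathrm{CA}_2$-group. Every open subgroup of $G$ contains $T_m$, $Q_i$ and $V_i$ for some $i>m$. Its derived subgroup then contains $[Q_i,T_m]=Q_i$ and $[V_i,Q_i]=V_i$, which do not commute. Hence no open subgroup is metabelian, or pro-$\ell$ for any prime $\ell$. ∎
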